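\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{subsection}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathbb{B}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\bend}{\mathcal{B}}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Bend}{Bend}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\cl}{cl}

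\title{Finite intersections of tropical schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T10 (primary), 05B35 (secondary)}

\begin{document}

\begin{abstract}
We determine when the scheme-theoretic tropicalization of a subvariety of a torus is an intersection of finitely many tropicalized hypersurfaces. This happens exactly when the subvariety has codimension at most one in a translate of a subtorus. The question of J.~and N.~Giansiracusa on finite scheme-theoretic tropical bases therefore has a negative answer. The reason is a property of all tropical ideals, realizable or not: in the absence of binomials, a finite intersection of tropical schemes never lies in one of smaller dimension. We show that two natural weakenings of the finite basis property fail as well. We conclude with a minimal tropical ideal over a single polynomial whose variety has at most one point, disproving a conjecture of Fink, Giansiracusa and Giansiracusa.
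\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The tropicalization of a variety is defined by infinitely many tropical polynomials, one for each element of its ideal. It is a basic fact that finitely many of them already cut out the same set \cite[\S2.6]{MS}. Such a collection is called a tropical basis, and its existence is what makes tropical varieties accessible to computation.

J.~and N.~Giansiracusa \cite{GG} upgraded the tropical variety of $Z$ to a scheme $\Trop(Z)$ over an idempotent semifield, with the same Hilbert polynomial as $Z$. They observed that the tropicalization of a hypersurface generally needs more equations than those coming from its defining polynomial. They therefore defined a \emph{scheme-theoretic tropical basis} to be a collection of hypersurfaces $Y_i$ with
\[
Z=\bigcap_i Y_i \qquad\text{and}\qquad \Trop(Z)=\bigcap_i\Trop(Y_i)
\]
as schemes, and they asked whether a finite one always exists \cite[Remark 8.2.3]{GG}. A positive answer would be the Hilbert basis theorem of tropical scheme theory, and it would reduce the study of tropicalizations to that of hypersurfaces.

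Several finiteness theorems have been proved since then. Maclagan and Rinc\'on introduced the class of \emph{tropical ideals}, which contains all tropicalized ideals. They showed that these satisfy the ascending chain condition and have finite set-theoretic tropical bases \cite{MR18}, and that their varieties are balanced \cite{MR22}. Friedenberg and Mincheva \cite{FM} used finite set-theoretic bases to prove a Nullstellensatz for the associated congruences. On the other hand, tropical ideals and their congruences are rarely finitely generated; see \cite{MR18,FM,GKMV}, and \cite{Ito} for a related class of congruences. This does not decide the question of \cite{GG}, since each $\Trop(Y_i)$ contributes infinitely many equations of its own.

We answer the question for every subvariety of a torus, in any characteristic and for any valuation. Throughout, $S$ is a totally ordered idempotent semifield, such as the tropical numbers $\T$ or the booleans $\B$, and $\nu\colon k\to S$ is a valued field.

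\begin{thmA}\label{thm:A}
Let $Z$ be a geometrically integral closed subscheme of a split torus over $k$, and let $c$ be its codimension in the smallest translate of a subtorus that contains it.
\begin{enumerate}
\item $\Trop(Z)$ is cut out by finitely many relations if and only if $c=0$.
\item $Z$ has a finite scheme-theoretic tropical basis if and only if $c\le 1$.
\item If $c\ge2$ then no family of hypersurfaces of bounded degree, finite or infinite, is a scheme-theoretic tropical basis for $Z$.
\end{enumerate}
\end{thmA}

It follows that a subvariety of $\A^n$ or $\PP^n$ satisfying no binomial equation has a finite basis only if it is a hypersurface or the whole space (Corollary \ref{cor:affine}). A general line in $\A^3$ already has none.

The obstruction does not depend on realizability, nor on the $Y_i$ being hypersurfaces. Write $\Bend(J)$ for the subscheme of the tropical torus defined by a tropical ideal $J$.

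\begin{thmA}\label{thm:B}
Let $J_1,\dots,J_r$ be tropical ideals of Laurent polynomials that contain no binomials. If $J$ is any tropical ideal with
\[
\Bend(J_1)\cap\dots\cap\Bend(J_r)\subset\Bend(J),
\]
then $\dim J\ge\min_i\dim J_i$.
\end{thmA}

One might hope to rescue the finite basis property by asking for less. The intersection could be required only to have the correct Hilbert polynomial, or it could be formed among tropical ideals rather than among all closed subschemes. Neither modification works.

\begin{thmA}\label{thm:C}
Let $Z\subset\PP^n_k$ be geometrically integral of dimension $d\le n-2$, with no binomial in its ideal. Let $Y_1,\dots,Y_r$, with $r\ge1$, be hypersurfaces containing $Z$. Let $H$ be the Hilbert function of the congruence generated by the homogeneous congruences of the $\Trop(Y_i)$.
\begin{enumerate}
\item If $\nu$ is trivial, then $H(D)$ has order of growth exactly $D^{n-1}$.
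\item If $k$ has characteristic zero, then $H(D)$ has order of growth at least $D^{d+1}$, whatever the valuation.
\item If $S=\B$, then on the torus there is a tropical ideal that contains the tropical ideal of every $Y_i$ but not that of $Z$.
\end{enumerate}
\end{thmA}

Thus many equations may fail to lower the dimension by more than one. Our last result shows that a single equation may lower it all the way. Fink, Giansiracusa and Giansiracusa \cite[\S3.1]{FGGM} call a homogeneous tropical ideal \emph{tropically principal} if it is minimal among those containing a given polynomial. They conjectured that such an ideal has the Hilbert function of a hypersurface, which would be a tropical form of Krull's principal ideal theorem.

\begin{thmA}\label{thm:D}
For every $n\ge5$ there is a tropically principal ideal in $\B[x_0,\dots,x_n]$ that does not have the Hilbert function of a hypersurface, and whose variety in $\PP^n(\T)$ has at most one point.
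\end{thmA}

The conjecture also fails in the plane (Example \ref{ex:plane}).

Here is the idea behind Theorems \ref{thm:A}--\ref{thm:C}. A tropical ideal puts a matroid on the lattice of monomials. A set that is a flat for each of several tropical ideals remains closed under every equation that can be deduced from them. To produce common flats, we combine the balancing condition with a maximum principle. This shows that if $J$ has dimension $e$ and no binomials, then \emph{every subset} of a general sublattice of rank $e$ is a flat. In an ideal of smaller dimension the same sublattice must contain a circuit, and so that circuit cannot be deduced. In geometric terms, the equations that a finite basis misses are those of the general monomial projections of $Z$ onto hypersurfaces.

General monomial projections go back to Bieri and Groves \cite{BG}, and Hept and Theobald \cite{HT} used them to construct set-theoretic tropical bases. The zero-dimensional ideals in Theorem \ref{thm:C}(3) are modelled on those of Zajaczkowska \cite{Zaj} and Anderson and Rinc\'on \cite{AR}. Theorem \ref{thm:D} rests on the failure of the Levi intersection property for the V\'amos matroid, whose meaning for tropical linear spaces was found by Wang \cite[Theorem E]{Wang}.

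Three cases are not settled here. We do not classify the subvarieties of $\A^n$ or $\PP^n$ with a finite basis when they are divisors in a proper toric subvariety. We do not prove Theorem \ref{thm:C}(2) in positive characteristic, nor Theorem \ref{thm:C}(3) for nontrivial valuations.

\subsection{Organization of the paper}
Background on bend loci and tropical ideals is collected in \S\ref{sec:prelim}. In \S\ref{sec:flats} we construct the common flats and prove Theorem \ref{thm:B}, and in \S\ref{sec:bases} we deduce Theorem \ref{thm:A}. Theorem \ref{thm:C} occupies \S\ref{sec:weaker}. Theorem \ref{thm:D} is proved in \S\ref{sec:principal}, which can be read independently.

\section{Preliminaries: bend loci, tropical ideals, and balancing}\label{sec:prelim}

\subsection{Bend loci and tropicalization}
Let $M$ be a lattice of rank $n\ge1$, let $N_\R=\mathrm{Hom}(M,\R)$, and let $T=\spec k[M]$. We write $x^m$ for the monomial of $m\in M$. Closed subschemes of the tropical torus $\spec S[M]$ correspond to semiring congruences on $S[M]$. The intersection of a family of closed subschemes corresponds to the congruence generated by the union of their congruences \cite[\S3.3]{GG}.

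For $f\in S[M]$ and $m\in\supp(f)$, let $f_{\widehat m}$ be $f$ with its $x^m$ term removed. The \emph{bend relations} of $f$ are the relations $f\sim f_{\widehat m}$. For any subset $\mathcal H\subset S[M]$, let $\bend(\mathcal H)$ be the semiring congruence generated by the bend relations of its elements, and let $\Bend(\mathcal H)$ be the corresponding closed subscheme.

Let $Z\subset T$ be a closed subscheme with ideal $I_Z$. The coefficient-wise valuations $\nu(h)$, for $h\in I_Z$, span an ideal $\trop(I_Z)\subset S[M]$, and $\Trop(Z)=\Bend(\trop(I_Z))$. The congruence of $\Trop(Z)$ is already generated by the bend relations of the $\nu(h)$ \cite[Proposition 6.1.4]{GG}.

\subsection{The matroid of a tropical ideal}
An ideal $J\subset S[M]$ is a \emph{tropical ideal} if, for every finite $E\subset M$, its elements supported in $E$ are the vectors of a valuated matroid \cite{MR18,MR22}. The supports of the elements of $J$ are then the finite unions of circuits of a translation-invariant finitary matroid on $M$. Over $\B$ this gives a bijection between tropical ideals and such matroids \cite[\S2]{AR}.

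We speak of the circuits, independent sets and flats \emph{of $J$}, and write $\cl_J$ for the closure operator. A set $F\subset M$ is a flat exactly when no element of $J$ has precisely one monomial outside $F$.

The ideal $\trop(I_Z)$ is a tropical ideal, and its matroid records the linear dependences among the functions $x^m$ on $Z$. This matroid is unchanged if we alter the valuation or extend the field. We refer to its flats as the flats \emph{of $Z$}.

\begin{definition}
A tropical ideal, or a closed subscheme of $T$, is \emph{binomial-free} if each of its circuits has at least three elements.
\end{definition}

A nonempty subscheme is binomial-free if and only if no nontrivial character is a scalar on it.

The dimension of a proper tropical ideal $J$ is the degree of its Hilbert polynomial. It depends only on the matroid, and $\dim\trop(I_Z)=\dim Z$. In any coordinates on $M$, the box $[-D,D]^n$ has rank $O(D^{\dim J})$.

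\begin{lemma}\label{lem:count}
Let $J$ be a proper tropical ideal and $L\subset M$ a sublattice of rank greater than $\dim J$. Then $L$ contains a circuit, and some subset of $L$ is not a flat.
\end{lemma}
\begin{proof}
For large $D$ the number of points of $L$ in $[-D,D]^n$ exceeds the rank of this box, so $L$ contains a circuit. A circuit with one element removed is not a flat.
\end{proof}

\subsection{The balancing theorem}
For a proper tropical ideal $J$, let $V_0(J)$ be the set of $w\in N_\R$ such that, for every circuit $C$, the maximum of $\langle w,-\rangle$ on $C$ is attained at least twice. This is the variety of the tropical ideal with the same matroid as $J$ and trivial coefficients. Applying \cite[Theorem 1.2]{MR22} to that ideal gives the following.

\begin{theorem}[Maclagan--Rinc\'on]\label{thm:balance}
The set $V_0(J)$ is the support of a finite rational fan of dimension $\dim J$. Its cones of that dimension carry positive integer weights satisfying the balancing condition.
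\end{theorem}

We fix such a fan, call its cones of dimension $\dim J$ the \emph{top cones} of $J$, and write $\Sigma(J)$ for their union. When $J=\trop(I_Z)$, the set $V_0(J)$ is the tropicalization of $Z$ for the trivial valuation, and Theorem \ref{thm:balance} is the classical Structure Theorem \cite[\S3.3]{MS}. Only this case is needed for Theorems \ref{thm:A} and \ref{thm:C}.

\section{Flats and intersections}\label{sec:flats}

\subsection{Flats constrain congruences}
Let $\mathcal H\subset S[M]$ be any subset. Call $F\subset M$ \emph{$\mathcal H$-closed} if no monomial multiple of an element of $\mathcal H$ has exactly one monomial outside $F$. If $\mathcal H$ is a tropical ideal, these sets are its flats.

\begin{lemma}\label{lem:closed}
If $\bend(\mathcal H')\subset\bend(\mathcal H)$, then every $\mathcal H$-closed set is $\mathcal H'$-closed.
\end{lemma}
\begin{proof}
Given $F\subset M$, write $f\approx g$ if $\supp(f)$ and $\supp(g)$ are contained in exactly the same translates of $F$. Since $\supp(f+h)=\supp(f)\cup\supp(h)$, this equivalence relation is compatible with addition. It is also compatible with multiplication by scalars and by monomials. Hence it is a semiring congruence.

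A relation $h\approx h_{\widehat m}$ fails precisely when $m$ is the only element of $\supp(h)$ outside some translate of $F$. Thus $F$ is $\mathcal H$-closed if and only if $\bend(\mathcal H)$ is contained in $\approx$. The same holds for $\mathcal H'$, and the lemma follows.
\end{proof}

\subsection{Separated sets}
We need the following standard maximum principle.

\begin{lemma}\label{lem:max}
Let $J$ be a proper tropical ideal and $m\in M$. If $\langle w,m\rangle\ge0$ for all $w\in\Sigma(J)$, then $\langle w,m\rangle=0$ for all $w\in\Sigma(J)$.
\end{lemma}
\begin{proof}
Put $e=\dim J$, and suppose that $m$ is not identically zero on some top cone $\sigma$. Choose $m_2,\dots,m_e\in M$ so that $\pi=(m,m_2,\dots,m_e)\colon N_\R\to\R^e$ is injective on $\sigma$. The push-forward of $\Sigma(J)$ along $\pi$ is a nonzero balanced fan of dimension $e$ in $\R^e$ \cite[Proposition 2.25]{GKM}. Its weight does not change across walls, so its support is all of $\R^e$. Therefore $m$ takes negative values on $\Sigma(J)$.
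\end{proof}

\begin{definition}
A set $A\subset M$ is \emph{separated} for $J$ if no difference of two distinct elements of $A$ lies in $\sigma^\perp$, for any top cone $\sigma$ of $J$.
\end{definition}

The next proposition is the key step. It says that the monomials of a separated set are independent, and moreover that no other monomial depends on them.

\begin{proposition}\label{prop:separated}
If $J$ is binomial-free, then every separated set is an independent flat of $J$.
\end{proposition}
\begin{proof}
Let $A$ be separated. We must show that every circuit has at least two elements outside $A$. If not, there is a circuit $\{m\}\sqcup C$ with $C\subset A$. Here $|C|\ge2$ because $J$ is binomial-free.

Let $\sigma$ be a top cone. For $w$ in a dense subset of $\sigma$, the numbers $\langle w,a\rangle$ with $a\in C$ are distinct. The maximum of $w$ on the circuit is attained twice, so it is attained at $m$. By continuity,
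\[
\langle w,m-a\rangle\ge0\qquad\text{for all }a\in C\text{ and all }w\in\Sigma(J).
\]
By Lemma \ref{lem:max}, each $m-a$ vanishes on $\Sigma(J)$. Then so does the difference of any two elements of $C$, which contradicts separatedness.
\end{proof}

\begin{corollary}\label{cor:lattice}
Let $\{J_i\}$ be a nonempty family of binomial-free tropical ideals of dimension at least $e$. Suppose that their top cones span only finitely many distinct subspaces, as is the case if the family is finite. Then there is a saturated sublattice $L\subset M$ of rank $e$ such that every subset of a coset of $L$ is an independent flat of every $J_i$.
\end{corollary}
\begin{proof}
There are finitely many subspaces $\sigma^\perp\subset M_\R$, each of dimension at most $n-e$. A general rational subspace of dimension $e$ meets each of them only in $0$. Let $L$ be its intersection with $M$. Every subset of a coset of $L$ is then separated for every $J_i$.
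\end{proof}

\subsection{The intersection theorem}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $e=\min_i\dim J_i$ and take $L$ as in Corollary \ref{cor:lattice}. The hypothesis says that $\bend(J)\subset\bend(J_1\cup\dots\cup J_r)$. By Lemma \ref{lem:closed}, every subset of $L$ is a flat of $J$. In particular the empty set is a flat, so $J$ is proper. Lemma \ref{lem:count} now gives $\dim J\ge e$.
\end{proof}

\begin{corollary}
Let $Y_1,\dots,Y_r\subset T$ be binomial-free closed subschemes. If $\bigcap_iY_i$ has smaller dimension than every $Y_i$, then $\Trop(\bigcap_iY_i)\neq\bigcap_i\Trop(Y_i)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:B} with $J$ the tropical ideal of $\bigcap_iY_i$.
\end{proof}

This holds even when the tropical varieties of the $Y_i$ meet transversally.

\section{Scheme-theoretic tropical bases}\label{sec:bases}

Let $Z\subset T$ be geometrically integral, and let $\Lambda\subset M$ be the group of characters that are scalars on $Z$. Since $k$ is algebraically closed in the function field of $Z$, the sublattice $\Lambda$ is saturated. Choose a splitting $M=Q\oplus\Lambda$ and coordinates $y_1,\dots,y_s$ corresponding to a basis of $\Lambda$. The smallest translate of a subtorus containing $Z$ is then
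\[
G=\{y_1=\lambda_1,\dots,y_s=\lambda_s\}\cong\spec k[Q]
\]
for certain $\lambda_j\in k^\times$. For $h\in k[M]$ we write $\bar h\in k[Q]$ for its restriction to $G$.

As a subscheme of the torus $\spec k[Q]$, the variety $Z$ is binomial-free, and hence so is every closed subscheme containing it. Put $g=\dim G$, so that $c=g-\dim Z$. Theorem \ref{thm:A} is the combination of Propositions \ref{prop:yes}, \ref{prop:fp} and \ref{prop:no} below.

\subsection{Codimension at most one}
The argument for the first proposition is the one used for functoriality in \cite[Proposition 6.4.1]{GG}.

\begin{proposition}\label{prop:yes}
If $c\le1$ then $Z$ has a finite scheme-theoretic tropical basis. If $c=0$ then $\Trop(Z)$ is cut out by the relations $y_j\sim\nu(\lambda_j)$.
\end{proposition}
\begin{proof}
The ring $k[Q]$ is factorial, so the ideal of $Z$ in $G$ is generated by one element $f\in k[Q]$, with $f=0$ if $c=0$. Then $I_Z$ is generated by $f$ and the $y_j-\lambda_j$. Let $\approx$ be the congruence on $S[M]$ generated by the relations $y_j\sim\nu(\lambda_j)$ and the bend relations of $\nu(h)$ for all multiples $h$ of $f$. It suffices to show that $\nu(h)\approx\nu(h)_{\widehat m}$ for every $h\in I_Z$ and $m\in\supp(h)$.

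Substituting $\nu(\lambda_j)$ for $y_j$ turns $\nu(h)$ and $\nu(h)_{\widehat m}$ into polynomials $P,P'\in S[Q]$ that are congruent to them. Let $a\in Q$ be the image of $m$. Then $P$ and $P'$ agree away from the coefficient of $x^a$, and we may assume that they differ there.

In that case the term of $h$ indexed by $m$ has, after substitution, strictly larger valuation than every other term lying over $a$. So $\nu(\bar h)$ and $P$ have the same coefficient of $x^a$. Also $\nu(\bar h)\le P$ coefficient-wise. Since $\bar h$ is a multiple of $f$, we obtain
\[
P=P'+\nu(\bar h)\approx P'+\nu(\bar h)_{\widehat a}=P'.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:fp}
If $c\ge1$ then the congruence of $\Trop(Z)$ is not finitely generated.
\end{proposition}
\begin{proof}
If it were, it would equal $\bend(\mathcal H)$ for a finite set $\mathcal H=\{\nu(h_1),\dots,\nu(h_r)\}$ with $h_i\in I_Z$. Choose $\ell$ so large that the images in $Q$ of two monomials of the same $h_i$ never differ by a nonzero element of $\ell Q$. By Lemma \ref{lem:count}, some $A\subset\ell Q$ is not a flat of $Z$ in $Q$. Then $A+\Lambda$ is not a flat of $Z$ in $M$.

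Suppose that a monomial multiple $h$ of some $h_i$ has exactly one monomial outside $A+\Lambda$. By the choice of $\ell$, the remaining monomials all have the same image in $Q$. So $\bar h$ has one or two terms, which is impossible. Thus $A+\Lambda$ is $\mathcal H$-closed, contradicting Lemma \ref{lem:closed}.
\end{proof}

\subsection{Codimension at least two}
A family of hypersurfaces $V(f_i)\subset T$ has \emph{bounded degree} if the supports of the $f_i$ lie in translates of a single finite set. Every finite family has this property.

\begin{proposition}\label{prop:no}
Suppose $c\ge2$, and let $\{Y_i=V(f_i)\}$ be a family of hypersurfaces of bounded degree containing $Z$. Then $\Trop(Z)\ne\bigcap_i\Trop(Y_i)$.
\end{proposition}
\begin{proof}
We may assume the family is nonempty. Each $W_i=Y_i\cap G$ is a binomial-free subscheme of $\spec k[Q]$, and it is either all of $G$ or a hypersurface in $G$. In the second case the top cones of $W_i$ are normal to the edges of the Newton polytope of $\bar f_i$. Only finitely many edge directions occur, so Corollary \ref{cor:lattice} applies with $e=g-1$. It gives a sublattice $L\subset Q$ of rank $g-1$, all of whose subsets are flats of every $W_i$.

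Since $g-1>\dim Z$, Lemma \ref{lem:count} gives a subset $A\subset L$ that is not a flat of $Z$ in $Q$. Then $F=A+\Lambda$ is not a flat of $Z$ in $M$.

On the other hand, $F$ is a flat of every $Y_i$. Indeed, if a multiple $h$ of $f_i$ had exactly one monomial outside $F$, then $\bar h\in I_{W_i}$ would have exactly one monomial outside $A$. The result now follows from Lemma \ref{lem:closed}.
\end{proof}

\subsection{Affine and projective space}

\begin{corollary}\label{cor:affine}
Let $Z$ be a geometrically integral closed subscheme of $\A^n_k$ or $\PP^n_k$ whose ideal contains no binomial. Then $Z$ has a finite scheme-theoretic tropical basis if and only if it has codimension at most one.
\end{corollary}
\begin{proof}
A hypersurface is its own basis, and the ambient space has the empty basis. For the converse, note that the ideal of $Z$ contains no monomial either. So $Z\cap T$ is nonempty and binomial-free, and its group $\Lambda$ is zero. Tropicalization commutes with restriction to $T$ \cite[Lemma 6.2.3]{GG}, so a finite basis for $Z$ restricts to one for $Z\cap T$. Now apply Proposition \ref{prop:no}.
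\end{proof}

\begin{example}
Suppose the characteristic is not $2$, and let $Z\subset\A^3$ be the line parametrized by $(t,t+1,t+2)$. Its four linear equations of minimal support form a set-theoretic tropical basis. No nontrivial Laurent monomial is constant on $Z$. So for any $D$, the tropicalizations of \emph{all} the surfaces of degree at most $D$ through $Z$ intersect in a scheme strictly larger than $\Trop(Z)$.
\end{example}

\section{Two weaker notions of basis}\label{sec:weaker}

\subsection{Lattices that are flats}
To treat nontrivial valuations we need a lattice that is independent on the hypersurfaces and is also a flat of $Z$. We use Laurent's theorem \cite{Laurent}: over an algebraically closed field of characteristic zero, an irreducible subvariety of a torus in which torsion points are Zariski dense is a translate of a subtorus.

\begin{lemma}\label{lem:laurent}
Suppose $k$ has characteristic zero. Let $Z\subset T$ be geometrically integral and binomial-free of dimension $d<n$, and let $Y_1,\dots,Y_r\subset T$ be binomial-free of dimension greater than $d$. Then there is a sublattice $L\subset M$ of rank $d+1$ that is a flat of $Z$ and is independent on every $Y_i$.
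\end{lemma}
\begin{proof}
We may assume $k$ is algebraically closed. Let $U=\{pq^{-1}:p,q\in Z(k)\}$. This is a constructible set with irreducible closure $W$. The variety $W$ contains a translate of $Z$, so it is binomial-free.

We claim that $\dim W>d$. Otherwise $W=Zq^{-1}$ for every $q\in Z(k)$, so $W$ is stable under multiplication by $U$. It is then a proper closed subgroup of $T$, which is impossible for a binomial-free variety.

By Corollary \ref{cor:lattice}, there is a saturated lattice $L_0$ of rank $d+1$ that is independent on $W$ and on each $Y_i$. Independence on $W$ means that $W\to T_0=\spec k[L_0]$ is dominant. Let $\Theta$ be the set of points of $U$ whose image in $T_0$ is torsion. Every nonempty open subset of $W$ contains a nonempty open subset lying in $U$. The image of the latter contains a nonempty open subset of $T_0$, and hence a torsion point. Therefore $\Theta$ is dense in $W$.

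For $t=pq^{-1}\in\Theta$, consider the lattice
\[
t^\perp=\{m\in M: x^m(t)=1\}.
\]
It consists of the monomials killed by the linear functional $h\mapsto h(p)-h(q)$ on $k[Z]$, so it is a flat of $Z$. It also contains a subgroup of finite index in $L_0$. Among the finite intersections of these lattices, let $L$ be one of least rank. Then $L$ is a flat of $Z$ and contains a subgroup of finite index in $L_0$. It remains to prove that $L\subset L_0$.

Suppose $m\in L\smallsetminus L_0$. By minimality, $L\cap t^\perp$ has finite index in $L$ for each $t\in\Theta$. So $x^m(t)$ is a root of unity for each $t\in\Theta$. Since $L_0$ is saturated, $L_0+\Z m$ is the character lattice of $T_0\times\mathbb G_m$. Torsion points are dense in the closure $W'$ of the image of $W$ in this torus. By Laurent's theorem $W'$ is a translate of a subtorus, and since $W$ is binomial-free, $W'=T_0\times\mathbb G_m$.

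The image of $U$ therefore contains a dense open subset of $T_0\times\mathbb G_m$. In particular it contains a point $(\tau,z)$ with $\tau$ torsion and $z$ not a root of unity. A preimage $t\in U$ of this point lies in $\Theta$ and has $x^m(t)=z$, a contradiction.
\end{proof}

\subsection{The Hilbert function of an intersection}
We recall the definitions of \cite[\S7.1]{GG}. Elements of an $S$-module are linearly independent if some linear combination of them is not a combination of a proper subset. The dimension of the module is the largest size of an independent set. The Hilbert function of a homogeneous congruence $K$ on $S[x_0,\dots,x_n]$ sends $D$ to the dimension of the $S$-linear dual of $(S[x_0,\dots,x_n]/K)_D$.

\begin{proof}[Proof of Theorem \ref{thm:C}(1) and (2)]
Write $Y_i=V(f_i)$. Dividing by $x_0^D$ identifies the monomials of degree $D$ with the set $E\subset M$ of lattice points in a dilated simplex. Call $v\in S^E$ a \emph{solution for $Y_i$} if, as a linear form, it respects the bend relations of $\nu(h)$ for every multiple $h$ of $f_i$ of degree $D$. The solutions for $Y_i$ form an $S$-module. By \cite[Lemmas 5.1.3 and 5.1.4]{GG}, $H(D)$ is the dimension of the module of common solutions. Comparing with $Y_1$ alone gives $H(D)=O(D^{n-1})$, by \cite[Theorem 7.1.6]{GG}.

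For the lower bounds we will choose a sublattice $L$ of rank $e$. Let $A$ be the intersection of $E$ with a coset of $L$ passing near the centre of the simplex, so that $|A|$ has order $D^e$. It is then enough to construct, for each $a\in A$, a common solution $v_a$ that is nonzero at $a$ and zero on $A\smallsetminus\{a\}$. Indeed, $\sum_av_a$ is not a combination of a proper subset of the $v_a$, so $H(D)\ge|A|$.

(1) Each $Y_i\cap T$ is a binomial-free hypersurface. Take $L$ of rank $n-1$ from Corollary \ref{cor:lattice}, and let $v_a$ be $0_S$ on $A\smallsetminus\{a\}$ and $1_S$ elsewhere. This is a common solution, because $A\smallsetminus\{a\}$ is a flat of every $Y_i\cap T$ and $\nu$ is trivial.

(2) Take $L$ of rank $d+1$ from Lemma \ref{lem:laurent}, applied to $Z\cap T$ and the $Y_i\cap T$. If $\phi$ is a $k$-linear functional on the coordinate ring of $Y_i\cap T$, then the vector $\nu(\phi)=(\nu(\phi(x^m)))_{m\in E}$ is a solution for $Y_i$. This is because no nonzero term of a vanishing sum has strictly larger valuation than all the others.

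Cosets of $L$ are flats of $Z\cap T$. So for each $m\in E\smallsetminus A$ there is a functional $\phi_m$ on the coordinate ring of $Z\cap T$ that kills the monomials of $A$ but not $x^m$. The sum $u=\sum_m\nu(\phi_m)$ is a common solution, and it vanishes exactly on $A$.

The set $A$ is independent on $Y_i\cap T$. So there is a functional $\phi_{a,i}$ on the coordinate ring of $Y_i\cap T$ that is $1$ on $x^a$ and $0$ on the other monomials of $A$. Choose a nonzero $\varepsilon\in S$ such that $\varepsilon\,\nu(\phi_{a,i})\le u$ on $E\smallsetminus A$ for all $a$ and $i$. Then
\[
v_a=u+\varepsilon\,\nu(\phi_{a,i})
\]
equals $u$ outside $A$, equals $\varepsilon$ at $a$, and vanishes on the rest of $A$. In particular it does not depend on $i$, so it is a common solution.
\end{proof}

\subsection{Intersections among tropical ideals}
Theorem \ref{thm:C}(3) is a special case of the following.

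\begin{theorem}\label{thm:join}
Let $J_1,\dots,J_r\subset\B[M]$ be binomial-free tropical ideals. Let $J$ be a proper tropical ideal containing them, with $\dim J<\min_i\dim J_i$. Then there is a zero-dimensional tropical ideal that contains every $J_i$ but does not contain $J$.
\end{theorem}
\begin{proof}
A finite set is a union of circuits exactly when no flat omits precisely one of its elements. So for tropical ideals over $\B$, we have $I\subset I'$ if and only if every flat of $I'$ is a flat of $I$. We therefore need a loopless translation-invariant matroid of finite rank on $M$, whose flats are all flats of every $J_i$ but are not all flats of $J$. Take $L$ of rank $\min_i\dim J_i$ from Corollary \ref{cor:lattice}.

Suppose first that $L$ is not a flat of $J$. Then $L\ne M$, and we use the rank two matroid whose flats are $\emptyset$, $M$ and the cosets of $L$.

Now suppose that $L$ is a flat of $J$. By Lemma \ref{lem:count} it contains a circuit. Choose one of least size $s+1$, and let $F\subset L$ be its closure. Then $s\ge1$, the flat $F$ has rank $s$, and all its subsets of size $s$ are independent in $J$. Call a subset of $M$ \emph{free} if it has at most $s+1$ elements and is either independent in $J$ or contained in a translate of $F$. A set of size at most $s$ is free if and only if it is independent in $J$. In particular, subsets of free sets are free.

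We check the augmentation axiom for free sets $X,X'$ with $|X|<|X'|$. If $|X|<s$, it follows from augmentation in $J$. Let $|X|=s$. Any element of $X'$ outside $\cl_J(X)$ can be added to $X$. If there is none, then $X'$ is dependent in $J$, so it lies in a translate $F'$ of $F$. Comparing ranks gives $\cl_J(X)=\cl_J(X')=F'$, and then any element of $X'\smallsetminus X$ can be added.

The free sets are thus the independent sets of a loopless translation-invariant matroid of rank $s+1$. Its proper flats are the closures of the free sets $X$ with $|X|\le s$. If $|X|=s$ and $X$ lies in a translate of $F$, this closure is $X$ itself. In all other cases it is $\cl_J(X)$. Sets of the first kind are flats of each $J_i$ because they lie in cosets of $L$. Sets of the second kind are flats of each $J_i$ because $J_i\subset J$. Finally, sets of the first kind are not flats of $J$.
\end{proof}

\begin{remark}
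The theorem says that $J$ is not the \emph{smallest} tropical ideal containing the $J_i$. It can still be a \emph{minimal} one. Indeed, the Gr\"obner theory of \cite[\S2]{MR22} shows that a homogeneous tropical ideal is minimal over any finite set of its elements whose initial terms generate a monomial initial ideal.
\end{remark}

\section{Tropically principal ideals}\label{sec:principal}

In this section $S=\B$, and we identify a polynomial with its support. A tropical linear space of rank $\rho$ on a finite set $E$ consists of the complements of the flats of a matroid of rank $\rho$ on $E$. A homogeneous ideal of $\B[x_0,\dots,x_n]$ is a tropical ideal if each graded piece is a tropical linear space. Its Hilbert function records the coranks of these pieces.

\subsection{The V\'amos configuration}
Let $E=P_0\sqcup P_1\sqcup P_2\sqcup P_3$ be a finite set, and divide each $P_j$ into two nonempty classes. Let $\mathsf V$ be the rank four matroid on $E$ with these eight parallel classes, in which any four classes are independent except for
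\[
P_1\cup P_2,\quad P_1\cup P_3,\quad P_2\cup P_3,\quad P_0\cup P_1,\quad P_0\cup P_2.
\]
These five sets are flats of rank three. The simplification of $\mathsf V$ is the V\'amos matroid. Let $\mathcal V$ be the tropical linear space of $\mathsf V$. It contains $P_0\cup P_j$ for $j=1,2,3$.

The next lemma is the failure of the Levi intersection property; compare \cite[Theorem E]{Wang}.

\begin{lemma}\label{lem:vamos}
A tropical linear space $\mathcal V'\subset\mathcal V$ that contains $P_0\cup P_j$ for $j=1,2,3$ is equal to $\mathcal V$.
\end{lemma}
\begin{proof}
Every flat of the matroid $\mathsf V'$ of $\mathcal V'$ is a flat of $\mathsf V$. If the two matroids differ, then $\mathsf V'$ has rank at most three \cite[\S7.3]{Oxley}. Assume this.

The pairwise unions of $P_1,P_2,P_3$ are flats of $\mathsf V'$. Hence so are $P_1$, $P_2$, $P_3$ and $\emptyset$. Chains such as $\emptyset\subset P_1\subset P_1\cup P_2\subset E$ show that $\mathsf V'$ has rank three and that $P_1,P_2,P_3$ have rank one in it.

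Let $\gamma\in P_0$. The closure of $P_1\cup\{\gamma\}$ in $\mathsf V'$ has rank two, so it is a proper flat of $\mathsf V$. The only one containing $P_1\cup\{\gamma\}$ is $P_0\cup P_1$. In the same way $P_0\cup P_2$ is a rank two flat of $\mathsf V'$. Their intersection $P_0$ therefore has rank one, and $P_0\cup P_3$ has rank at most two. So $P_0\cup P_3$ lies in a proper flat of $\mathsf V$. But it spans $\mathsf V$, a contradiction.
\end{proof}

\subsection{One equation for a point}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Fix $e>2n(n+1)$, and number the ordered pairs $(i,l)$ of distinct indices in $\{0,\dots,n\}$ by $p=1,\dots,n(n+1)$. For each $p$ choose three disjoint pairs of variables, the first being $(x_i,x_l)$. This is possible since $n\ge5$. Let $a_p,b_p,c_p$ be the monomials with exponents $(p,e-p)$ in these three pairs. For fixed $p$ they are pairwise coprime, and all $3n(n+1)$ of them are distinct.

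Next choose monomials $g_p,g_p'$ of a common large degree $d-2e$. We require that every variable occurs in each of them with exponent greater than $e$, and that any two of them are at $\ell^1$-distance greater than $6e$. Put
\[
f=\sum_{i=0}^nx_i^d+\sum_p(a_pb_p+b_pc_p+c_pa_p)(g_p+g_p').
\]

We determine how the monomial multiples of $f$ overlap. Suppose $\mu t=\mu't'$, where $t,t'$ are terms of $f$ and $\mu\ne\mu'$ are monomials of degree at most $e$. Then $t$ and $t'$ are at distance at most $2e$, so they arise from the same $g_p$ or the same $g_p'$. Their ratio is then a ratio of two of the coprime monomials $a_p,b_p,c_p$, and $\mu,\mu'$ must be these two. Hence the multiples of $f$ in each degree below $d+e$ are pairwise disjoint. In degree $d+e$ the only overlaps are within the triples $a_pf,b_pf,c_pf$, and any two members of such a triple meet in
\[
P_0=\{a_pb_pc_pg_p,\ a_pb_pc_pg_p'\}.
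\]

For each $p$, write the three members as $P_0\sqcup P_1$, $P_0\sqcup P_2$ and $P_0\sqcup P_3$. Divide $P_0$ into its two elements. Divide $P_1,P_2,P_3$ into two classes each by splitting off the single monomials
\[
a_px_i^d\in P_1,\qquad a_pb_p^2g_p\in P_2,\qquad b_pc_p^2g_p\in P_3.
\]
Let $\mathcal V_p$ be the resulting V\'amos tropical linear space. The union of the three remaining classes of $P_1,P_2,P_3$ is a flat, so $\mathcal V_p$ contains
\[
h_p=a_px_i^d+a_pb_p^2g_p+b_pc_p^2g_p+a_pb_pc_p(g_p+g_p').
\]

Define a homogeneous ideal $J$ as follows. In degrees below $d+e$ it is spanned by the monomial multiples of $f$. In degree $d+e$ it is spanned by these together with the $\mathcal V_p$. In higher degrees it contains everything. Each graded piece is a direct sum of tropical linear spaces on disjoint sets, so $J$ is a tropical ideal.

Each graded piece of $\B[x_0,\dots,x_n]$ is finite, so the intersection of a chain of homogeneous tropical ideals is a tropical ideal. By Zorn's lemma there is a minimal tropical ideal $J'$ with $f\in J'\subset J$. This ideal is tropically principal.

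The elements of $J'_{d+e}$ supported on the ground set of $\mathcal V_p$ form a tropical linear space to which Lemma \ref{lem:vamos} applies. So $J'$ contains every $\mathcal V_p$, and $J'_{d+e}=J_{d+e}$. The rank of this space is $\binom{n+e}{n}+n(n+1)$. The first nonzero piece of $J'$ is in degree $d$, and for a hypersurface of degree $d$ the rank in degree $d+e$ would be $\binom{n+e}{n}$. Thus $J'$ does not have the Hilbert function of a hypersurface.

Finally, let $w\in\PP^n(\T)$ be any point other than $[0:\dots:0]$. Normalize it so that its largest coordinate is $w_i=0$, and let $\omega\in[-\infty,0)$ be its smallest coordinate. If $w_i$ is the only finite coordinate, then $f$ has exactly one finite term at $w$. Otherwise choose $l\ne i$ with $w_l$ finite, and let $p$ correspond to $(i,l)$. The first term of $h_p$ has a finite value at $w$, which is at least $ew_l\ge e\omega$. The other terms have values at most $(e+1)\omega$. So the maximum in $h_p$ is finite and is attained only once. In both cases $w$ is not in the variety of $J'$.
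\end{proof}

\begin{example}\label{ex:plane}
In $\B[x,y,z]$ take $f=(xy+yz+zx)(x^3+y^3)$. Any two of $xf,yf,zf$ meet in $\{x^4yz,\,xy^4z\}$. The construction above, with $e=1$ and this single triple, gives a tropically principal ideal over $f$ whose degree six part has rank four rather than three. So the conjecture of \cite{FGGM} fails for plane curves.
\end{example}

\begin{thebibliography}{GKMV}

\bibitem[AR]{AR} N.~Anderson and F.~Rinc\'on, \emph{Paving tropical ideals}, arXiv:2102.09848.

\bibitem[BG]{BG} R.~Bieri and J.~R.~J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[FGGM]{FGGM} A.~Fink, J.~Giansiracusa and N.~Giansiracusa, \emph{Projective hypersurfaces in tropical scheme theory I: the Macaulay ideal}, with an appendix by J.~Mundinger, arXiv:2405.16338.

\bibitem[FM]{FM} N.~Friedenberg and K.~Mincheva, \emph{Geometric classification of primes modulo a (bend) congruence}, arXiv:2603.25953.

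\bibitem[GKM]{GKM} A.~Gathmann, M.~Kerber and H.~Markwig, \emph{Tropical fans and the moduli spaces of tropical curves}, Compos. Math. \textbf{145} (2009), 173--195.

\bibitem[GG]{GG} J.~Giansiracusa and N.~Giansiracusa, \emph{Equations of tropical varieties}, Duke Math. J. \textbf{165} (2016), 3379--3433.

\bibitem[GKMV]{GKMV} J.~Giansiracusa, K.~Kuehn, S.~Mereta and E.~Vital, \emph{Three lectures on tropical algebra}, arXiv:2602.08664.

\bibitem[HT]{HT} K.~Hept and T.~Theobald, \emph{Tropical bases by regular projections}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2233--2241.

\bibitem[Ito]{Ito} T.~Ito, \emph{Non-finite generatedness of the congruences defined by tropical varieties}, arXiv:2512.21565.

\bibitem[Lau]{Laurent} M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. \textbf{78} (1984), 299--327.

\bibitem[MR18]{MR18} D.~Maclagan and F.~Rinc\'on, \emph{Tropical ideals}, Compos. Math. \textbf{154} (2018), 640--670.

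\bibitem[MR22]{MR22} D.~Maclagan and F.~Rinc\'on, \emph{Varieties of tropical ideals are balanced}, Adv. Math. \textbf{410} (2022), 108713.

\bibitem[MS]{MS} D.~Maclagan and B.~Sturmfels, \emph{Introduction to tropical geometry}, Graduate Studies in Mathematics, vol.~161, American Mathematical Society, 2015.

\bibitem[Oxl]{Oxley} J.~Oxley, \emph{Matroid theory}, second ed., Oxford University Press, 2011.

\bibitem[Wan]{Wang} J.~Wang, \emph{Lorentzian polynomials and the incidence geometry of tropical linear spaces}, arXiv:2412.12059.

\bibitem[Zaj]{Zaj} M.~A.~Zajaczkowska, \emph{Tropical ideals with Hilbert function two}, Ph.D. thesis, University of Warwick, 2018.

\end{thebibliography}
\end{document}
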